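\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\title{\bf A Short Proof of the Bounds on the Lov\'asz Number of Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\newcommand\eul{\mathrm{e}}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\tr{\mathrm{tr}}
\newcommand\gnp{G_{n,p}}
\newcommand\thet{\vartheta}
\newcommand\thetI{\vartheta_{1/2}}
\newcommand\thetII{\vartheta_2}
\newcommand\bthet{\bar\vartheta}
\newcommand\bthetI{\bar\vartheta_{1/2}}
\newcommand\bthetII{\bar\vartheta_2}
\newcommand\bc[1]{\left({#1}\right)}
\newcommand\scal[2]{\langle{#1},{#2}\rangle}

\begin{document}

\maketitle

\spnewtheorem{Algo}[theorem]{Algorithm}{\bfseries}{}

\begin{abstract}
Coja-Oghlan proved that for $c_0/n\leq p\leq1/2$ the Lov\'asz number of $\gnp$ and its variants
$\thetI$, $\thetII$ have order $\sqrt{n/p}$ with high probability. The corresponding relaxations of the
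chromatic number have order $\sqrt{np}$, and their lower bound fails with probability at most $\exp(-n)$.
We give a short proof of this theorem that treats all $p$ at once and assumes no result on random matrices.
A greedy procedure selects half of the vertices so that the centered adjacency matrix has a small top
eigenvalue on them. Its analysis consists of Markov's inequality and a telescoping product of determinants.
We also derive Coja-Oghlan's large deviation theorem, with better constants, from a single covering inequality.\\
\emph{Topics and key words: Lov\'asz number, vector coloring, random graphs, barrier method,
self-bounding functions}
\end{abstract}

\section{Introduction and Results}

The Lov\'asz number $\thet(G)$ of a graph $G$ is a semidefinite relaxation of the independence number
$\alpha(G)$~\cite{Lovasz}.
Together with two variants (cf.\ \cite{Szegedy} and Sec.~\ref{Sec_Pre}), it fits into the chain
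$$\alpha(G)\leq\thetI(G)\leq\thet(G)\leq\thetII(G)\leq\chi(\bar G).$$
Evaluating the three functions at the complement $\bar G$ gives relaxations
$\bthetI(G)\leq\bthet(G)\leq\bthetII(G)$ of the chromatic number $\chi(G)$.
The first of these is the vector chromatic number~\cite{KMS}.

Coja-Oghlan~\cite{Coja} investigated these six parameters on the random graph $\gnp$, in which the pairs of
$n$ vertices form edges independently with probability $p$.
He determined their order of magnitude down to bounded average degree \cite[Thm.~4]{Coja}.
That theorem is our main subject.
Its original proof depends on another central result of the same paper, a large deviation bound
\cite[Thm.~1]{Coja}.
We prove both theorems from first principles, and independently of each other.

\subsubsection{The concentration of the relaxations.}
The large deviation bound holds in the following form.

\begin{theorem}\label{Thm_Conc}
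Let $n\geq2$ and $0<p<1$. Let $Z$ be any of the six parameters of $\gnp$, and let $m$ be a median of $Z$.
Then for all $\xi>0$,
$$\pr(Z\geq m+\xi)\leq2\exp\bc{-\frac{\xi^2}{4m+2\xi}},\qquad
\pr(Z\leq m-\xi)\leq2\exp\bc{-\frac{\xi^2}{4m}}.$$
\end{theorem}

This contains \cite[Thm.~1]{Coja}, where the bounds are $30\exp(-\xi^2/(5m+10\xi))$ and
$3\exp(-\xi^2/(10m))$, under some restrictions on $n$, $p$ and $\xi$.
The proof there applies Talagrand's inequality, and for this it needs a separate dual description of each of
$\thetI,\thet,\thetII$ by orthogonal labelings.
We need no duality. One application of the Cauchy--Schwarz inequality shows that all six parameters are
self-bounding, and then the short entropy argument of Boucheron, Lugosi, and Massart~\cite{BLM} applies.
(For $\thet$ on dense random graphs, Arora and Bhaskara~\cite{AB} obtain concentration in a narrower window.)

\subsubsection{The probable value of the relaxations.}
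Set
$$\kappa=\kappa(n,p)=\sqrt{np/(1-p)}.$$

\begin{theorem}\label{Thm_Value}
Let $n\geq2$ and $1/n\leq p\leq1-1/n$. Then
\begin{eqnarray}
\pr(\bthetI(\gnp)\geq\kappa/56)&\geq&1-3^{-n},\label{eqLower}\\
\pr(\bthetII(\gnp)\leq101\kappa)&\geq&1-2/n.\label{eqUpper}
\end{eqnarray}
\end{theorem}

Suppose that $1/n\leq p\leq1/2$, and apply the theorem both to $G=\gnp$ and to $\bar G$, which is distributed
as $G_{n,1-p}$. We find that with probability $1-O(1/n)$,
\begin{eqnarray*}
&\frac1{80}\sqrt{n/p}\leq\thetI(G)\leq\thet(G)\leq\thetII(G)\leq101\sqrt{n/p},&\\
&\frac1{56}\sqrt{np}\leq\bthetI(G)\leq\bthet(G)\leq\bthetII(G)\leq143\sqrt{np}.&
\end{eqnarray*}
Each of the two lower bounds holds with probability at least $1-\exp(-n)$.
This is the full statement of \cite[Thm.~4]{Coja}, with $c_0=1$ and explicit constants.

\subsubsection{Earlier proofs.}
Juh\'asz~\cite{Juhasz} estimated $\thet$ on dense random graphs by turning the centered adjacency matrix into
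a feasible solution, and we use the same matrix.
The difficulty is to bound its eigenvalues.
In \cite{Coja} this is done by the trace method of F\"uredi and Koml\'os~\cite{FK} when $np\geq\ln(n)^7$.
For smaller $p$, the vertices of high degree are deleted and the theorem of Feige and Ofek~\cite{FO} is
invoked, after which two concentration theorems raise the success probability to $1-o(1)$.
The lower bounds come from a separate result on the semidefinite relaxation of MAX CUT~\cite{CMS}.

Later work supplies alternatives to these ingredients.
The MAX CUT estimate can be derived from Grothendieck's inequality, in the manner of Gu\'edon and
Vershynin~\cite{GV}.
Le, Levina, and Vershynin~\cite{LLV} reproved the Feige--Ofek theorem by a graph decomposition built on
Grothendieck--Pietsch factorization.
Banks and Trevisan~\cite{BT} gave a simplified treatment of $\bthetI(G_{n,d/n})$ for fixed $d$, with the sharp
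leading constant. It rests on the theorem of Bordenave, Lelarge, and Massouli\'e~\cite{BoLeMa} on the
non-backtracking spectrum, and it does not cover growing $d$ or the exponential bound~(\ref{eqLower}).
At the other end of the range, Potechin and Xu~\cite{PX} used graph matrices to show that
$\thet(G_{n,1/2})=(1+o(1))\sqrt n$ with high probability.

Our proof does not aim at sharp constants. In exchange, it needs no counting of walks, no net on the sphere,
no Grothendieck-type theorem, and no distinction between sparse and dense graphs.
We scan the vertices once, and discard each vertex that would bring a certain positive definite matrix too
close to being singular. Whenever a discard is likely, the determinant of this matrix grows.
As the determinant cannot exceed $3^n$, few vertices are discarded.
One scan of $\bar G$ proves~(\ref{eqLower}), and scanning the discarded vertices of $G$ repeatedly
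proves~(\ref{eqUpper}).

Several ideas in this argument have precedents.
The slowly moving bound on the spectrum comes from the barrier method of Batson, Spielman, and
Srivastava~\cite{BSS}, which Srivastava and Vershynin~\cite{SV} applied to sums of random rank one matrices.
These authors track the trace of the resolvent. We track the determinant instead, and compare a telescoping
product with the AM--GM bound, much as in the elliptical potential lemma of online learning (cf.~\cite{APS}).
Large submatrices of small norm are obtained by factorization in \cite{LLV,RV}, and \cite{LLV} also iterates
on the part left over.
The observation that a greedy scan leaves an unexposed random graph behind is familiar from greedy
coloring~\cite{GM}.
Finally, as in \cite{Coja}, we color a small remainder properly and combine the pieces by subadditivity.

\subsubsection{Organization.}
Sec.~\ref{Sec_Pre} contains the definitions and three deterministic inequalities.
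We prove Thm.~\ref{Thm_Conc} in Sec.~\ref{Sec_Conc} and Thm.~\ref{Thm_Value} in Sec.~\ref{Sec_Value}.
A reader interested only in Thm.~\ref{Thm_Value} can skip Sec.~\ref{Sec_Conc}.

\subsubsection{Notation.}
The vertex set of $\gnp$ is $V=\{1,\ldots,n\}$, and $\Lambda_v$ is the set of neighbors of $v$ among
$1,\ldots,v-1$. Thus $\Lambda_1,\ldots,\Lambda_n$ are independent and determine the graph.
We write $G[S]$ for an induced subgraph, $M[S]$ for a principal submatrix, $I$ for the identity matrix, and
$J$ for the all-ones matrix. For symmetric matrices, $X\succeq Y$ means that $X-Y$ is positive semidefinite.
The $0\times0$ matrix counts as positive definite, with determinant $1$ and trace~$0$.

\section{Preliminaries}\label{Sec_Pre}

Let $G=(V,E)$ be a graph of order $n\geq1$, and let $k>1$.
A \emph{vector $k$-coloring} assigns unit vectors $x_v$ to the vertices so that
$\scal{x_u}{x_v}\leq-1/(k-1)$ on each edge.
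It is \emph{strict} if equality holds on each edge, and \emph{rigid} if in addition
$\scal{x_u}{x_v}\geq-1/(k-1)$ for all $u,v$.
The infima of the $k$ for which these three kinds of colorings exist are $\bthetI(G)$,
$\bthet(G)=\bthet_1(G)$, and $\bthetII(G)$, respectively, and $\thet_i(G)=\bthet_i(\bar G)$.

We pass to the matrix with entries $X_{uv}=1+(k-1)\scal{x_u}{x_v}$.
Since Gram matrices are exactly the positive semidefinite matrices, $\bthet_i(G)$ is the least $k$ for which
some $X\succeq J$ has all diagonal entries equal to $k$ and satisfies the \emph{sign conditions}
$$\begin{array}{ll}
X_{uv}\leq0\textrm{ on edges}&\quad(i=1/2),\\
X_{uv}=0\textrm{ on edges}&\quad(i=1),\\
X_{uv}=0\textrm{ on edges, and }X_{uv}\geq0\textrm{ for all }u,v&\quad(i=2).
\end{array}$$
The minimum is attained by compactness, and it is at least $1$.

\begin{proposition}\label{Prop_Facts}
Let $i\in\{1/2,1,2\}$.
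\begin{enumerate}
\item[i.] If $\emptyset\neq S\subset V$, then $\bthet_i(G[S])\leq\bthet_i(G)$.
\item[ii.] If every vertex lies in exactly $r\geq1$ of the nonempty sets $U_1,\ldots,U_t\subset V$, then
$r\,\bthet_i(G)\leq\sum_{j=1}^t\bthet_i(G[U_j])$.
\item[iii.] $\bthetI(G)\,\bthetII(\bar G)\geq n$.
\end{enumerate}
\end{proposition}

The case $r=1$ of ii.\ is the subadditivity proved in~\cite{Coja}, and iii.\ goes back
to~\cite{Lovasz,Szegedy}.

\begin{proof}
For i., take a principal submatrix of an optimal matrix.

For ii., let $X_j$ be an optimal matrix for $k_j=\bthet_i(G[U_j])$, padded with zeros to size $n\times n$.
Put $K=\sum_jk_j$ and $X=Kr^{-2}\sum_jX_j/k_j$.
Then $X$ satisfies the sign conditions, and its diagonal entries are $K/r$.
Given $y\in\mathbf{R}^n$, let $s_j=\sum_{v\in U_j}y_v$. By Cauchy--Schwarz,
$$\scal{Xy}{y}\geq\frac K{r^2}\sum_j\frac{s_j^2}{k_j}\geq\frac1{r^2}\Big(\sum_js_j\Big)^2=\scal{Jy}{y}.$$
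Hence $X\succeq J$, and $\bthet_i(G)\leq K/r$.

For iii., let $X$ and $Y$ be optimal for $k=\bthetI(G)$ and $l=\bthetII(\bar G)$.
The sign conditions give $X_{uv}Y_{uv}\leq0$ for all $u\neq v$.
As $X,Y\succeq J\succeq0$, we obtain $nkl\geq\tr(XY)\geq\tr(JY)\geq\tr(J^2)=n^2$.
\qed\end{proof}

A graph without edges has $\bthetII=1$, as $X=J$ shows.
Applying ii.\ to the classes of a proper coloring therefore gives $\bthetII(G)\leq\chi(G)$.

\section{The Concentration Result}\label{Sec_Conc}

By passing to the complement, we may assume that $Z=\bthet_i(G)$, where $G=\gnp$.
Let $Z_v=\bthet_i(G-v)$, which does not depend on $\Lambda_v$, and let $\Delta_v=Z-Z_v$.
Then $Z$ is \emph{self-bounding}, that is,
\begin{equation}\label{eqSelf}
0\leq\Delta_v\leq1\quad\textrm{for all $v$,}\qquad\textrm{and}\qquad\sum_{v\in V}\Delta_v\leq Z.
\end{equation}
Indeed, $\Delta_v\geq0$ is part i.\ of Prop.~\ref{Prop_Facts}.
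Part ii.\ for the two sets $\{v\}$, $V\setminus\{v\}$ gives $\Delta_v\leq1$.
Part ii.\ for the $n$ sets $V\setminus\{v\}$ gives $(n-1)Z\leq\sum_vZ_v$, which is the last inequality.
(For the general connection between fractional subadditivity and self-bounding functions, see
Vondr\'ak~\cite{Vondrak}.)

The following consequence of (\ref{eqSelf}) is due to Boucheron, Lugosi, and Massart~\cite{BLM}.
We include their argument to keep the paper self-contained.

\begin{lemma}\label{Lemma_Mgf}
For every real $\lambda$ we have $\Erw(\eul^{\lambda Z})\leq\exp((\eul^\lambda-1)\Erw(Z))$.
\end{lemma}
\begin{proof}
Let $F=\eul^{\lambda Z}$, $C_v=\eul^{\lambda Z_v}$, and $F_v=\Erw(F\,|\,\Lambda_{v+1},\ldots,\Lambda_n)$.
The quotients $Q_v=F_{v-1}/F_v$, $v\in V$, have product $F/\Erw(F)$.
Averaging $Q_v$ over $\Lambda_v$ alone gives $1$, whence $\Erw(Q_vC_v)=\Erw(C_v)$.
Put $\phi(x)=x+\eul^{-x}-1$.
The inequality $\ln x\leq x-1$ at $x=Q_vC_v/F$ yields
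$$\Erw(F\ln Q_v)\leq\Erw\big(F\ln(F/C_v)+Q_vC_v-F\big)=\Erw(F\phi(\lambda\Delta_v)).$$
Since $\phi$ is convex and nonnegative with $\phi(0)=0$, (\ref{eqSelf}) implies
$\sum_v\phi(\lambda\Delta_v)\leq\phi(\lambda)Z$. Summing over $v$, we get
$$\lambda\Erw(ZF)-\Erw(F)\ln\Erw(F)\leq\phi(\lambda)\Erw(ZF).$$
In terms of $\psi(\lambda)=\ln\Erw(\eul^{\lambda Z})$, this reads $(1-\eul^{-\lambda})\psi'\leq\psi$.
Thus $\psi(\lambda)/(\eul^\lambda-1)$ is nonincreasing on both sides of $0$, and its limit at $0$ is $\Erw(Z)$.
As $\eul^\lambda-1$ has the sign of $\lambda$, the lemma follows.
\qed\end{proof}

\noindent\emph{Proof of Thm.~\ref{Thm_Conc}.}
Let $0<a<b$ and $s=(b-a)/(a+b)$.
Apply Markov's inequality and L.~\ref{Lemma_Mgf} with $\eul^\lambda=1-s$ and with $\eul^\lambda=1+s$.
In the product of the two bounds the factors $\exp(\mp s\Erw(Z))$ cancel, so
$$\pr(Z\leq a)\,\pr(Z\geq b)\leq(1-s)^{-a}(1+s)^{-b}\leq\exp\bc{-\frac{(b-a)^2}{2(a+b)}}.$$
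The second step uses $a=(1-s)(a+b)/2$, $b=(1+s)(a+b)/2$, and
$(1-s)\ln(1-s)+(1+s)\ln(1+s)\geq s^2$.
Taking $(a,b)=(m,m+\xi)$ gives the upper tail.
Taking $(a,b)=(m-\xi,m)$ gives the lower tail for $\xi<m$, and for $\xi\geq m$ that event is empty.
\qed

\section{The Probable Value}\label{Sec_Value}

In Sec.~\ref{Sec_Scan} we find a large induced subgraph on which $\bthetII=O(1+\kappa)$.
We deduce (\ref{eqLower}) in Sec.~\ref{Sec_Lower} and (\ref{eqUpper}) in Sec.~\ref{Sec_Upper}.

\subsection{A Greedy Spectral Bound}\label{Sec_Scan}

\emph{In this subsection $n\geq1$ and $0<p<1$ are arbitrary.}
Given $G=(V,E)$, define a symmetric matrix $W$ with zero diagonal by
$$9\kappa W_{uv}=\left\{\begin{array}{cl}1&\textrm{ if }\{u,v\}\in E,\\
-p/(1-p)&\textrm{ otherwise}\end{array}\right.\qquad(u\neq v).$$
For $G=\gnp$ the entries above the diagonal are independent, with mean $0$ and variance $1/(81n)$. Let
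$$M_v=(2+v/n)I-W\qquad(v=0,\ldots,n).$$

\begin{Algo}\upshape\texttt{Scan}$(G)$\\
\emph{Input:} A graph $G$ on $V=\{1,\ldots,n\}$.\ \emph{Output:} A set $S\subset V$.
\begin{enumerate}
\item Let $S_0=\emptyset$.
\item For $v=1,\ldots,n$, let $N_v=M_v[S_{v-1}]$, $w_v=(W_{uv})_{u\in S_{v-1}}$, and
$q_v=\scal{N_v^{-1}w_v}{w_v}$.
If $q_v\leq1$, then \emph{keep} $v$ and set $S_v=S_{v-1}\cup\{v\}$.
Otherwise \emph{discard} $v$ and set $S_v=S_{v-1}$.
\item Output $S=S_n$.
\end{enumerate}
\end{Algo}

Vertex $1$ is always kept, because $q_1=0$.

\begin{lemma}\label{Lemma_Scan}
The procedure is well defined, and on input $G=\gnp$ its output has the following properties.
\begin{enumerate}
\item[i.] $\bthetII(G[S])\leq1+27\kappa$.
\item[ii.] $\pr(\#S\leq n/2)\leq3^{-n}$.
\item[iii.] Given $S$, the pairs inside $V\setminus S$ are edges independently with probability~$p$.
\end{enumerate}
\end{lemma}
\begin{proof}
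We show by induction that $M_v[S_v]$ is positive definite, and we let $D_v$ be its determinant; thus $D_0=1$.
If $M_{v-1}[S_{v-1}]$ is positive definite, then so is $N_v=M_{v-1}[S_{v-1}]+I/n$, and $q_v$ is defined.
If $v$ is discarded, then $M_v[S_v]=N_v$. If $v$ is kept, then
$$M_v[S_v]=\begin{pmatrix}N_v&-w_v\\-w_v^T&\ 2+v/n\end{pmatrix},$$
and the Schur complement of $N_v$ is $2+v/n-q_v\geq1$.
In both cases $M_v[S_v]$ is positive definite and $D_v\geq\det N_v$.

In particular, $X=J+9\kappa M_n[S]\succeq J$.
The entries of $X$ are $1+27\kappa$ on the diagonal, $0$ on edges, and $1/(1-p)$ elsewhere. This proves i.

To prove ii., let $\tau_v=\tr(N_v^{-1})/n$. The eigenvalues $\gamma_j$ of $N_v$ exceed $1/n$, so
$$D_{v-1}=\det(N_v-I/n)=\det(N_v)\prod_j\bc{1-\frac1{n\gamma_j}}\leq D_v\,\eul^{-\tau_v}.$$
The eigenvalues of $M_n[S]$ are positive and have average $3$, whence $D_n\leq3^n$ by the AM--GM inequality.
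Therefore, for \emph{every} input graph,
\begin{equation}\label{eqBudget}
\exp(\tau_1+\cdots+\tau_n)\leq D_n/D_0\leq3^n.
\end{equation}
Now condition on $\Lambda_1,\ldots,\Lambda_{v-1}$. This fixes $S_{v-1}$, $N_v$, and $\tau_v$, while the
entries of $w_v$ remain independent with mean $0$ and variance $1/(81n)$.
So the nonnegative variable $q_v$ has conditional mean $\tau_v/81$.
By Markov's inequality, $v$ is discarded with conditional probability at most $\tau_v/81$.
If $R_v$ is the indicator of this event, then
$$\Erw\big(81^{R_v}\eul^{-\tau_v}\,\big|\,\Lambda_1,\ldots,\Lambda_{v-1}\big)\leq(1+\tau_v)\eul^{-\tau_v}\leq1.$$
Successive conditioning gives $\Erw(\prod_v81^{R_v}\eul^{-\tau_v})\leq1$.
By (\ref{eqBudget}), the number $R=\sum_vR_v$ of discarded vertices thus satisfies $\Erw(81^R)\leq3^n$.
Hence $\pr(R\geq n/2)\leq3^n/9^n=3^{-n}$.

As for iii., fix $T\subset V$. We have $S=T$ if and only if, for each $v$, the test in step~2 performed with
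$T\cap\{1,\ldots,v-1\}$ in place of $S_{v-1}$ is defined and keeps $v$ exactly when $v\in T$.
These tests read only pairs with an endpoint in $T$. Hence the event $S=T$ is independent of
$G[V\setminus T]$.
\qed\end{proof}

\subsection{The Lower Bound on $\bthetI(\gnp)$}\label{Sec_Lower}

\emph{From now on $1/n\leq p\leq1-1/n$, so that $1\leq\kappa\leq n$.}
Let $G=\gnp$, and apply L.~\ref{Lemma_Scan} to $\bar G=G_{n,1-p}$.
Since $\kappa(n,1-p)=n/\kappa$, with probability at least $1-3^{-n}$ we obtain a set $S$ with $\#S>n/2$ and
$\bthetII(\bar G[S])\leq1+27n/\kappa\leq28n/\kappa$.
By parts i.\ and iii.\ of Prop.~\ref{Prop_Facts},
$$\bthetI(G)\geq\bthetI(G[S])\geq\frac{\#S}{\bthetII(\bar G[S])}\geq\frac\kappa{56}.$$
This proves (\ref{eqLower}).

\subsection{The Upper Bound on $\bthetII(\gnp)$}\label{Sec_Upper}

We shall repeat the scan until the number of remaining vertices is at most
$$\nu=\kappa/p=\sqrt{n/(p(1-p))}\geq2\sqrt n.$$
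The rest is handled by a standard first moment estimate.

\begin{lemma}\label{Lemma_Rest}
If $s\leq\nu$, then $\pr(\chi(G_{s,p})>7\kappa)\leq6/\nu^2$.
\end{lemma}
\begin{proof}
Let $1\leq u\leq s$ and $l=\lceil3\kappa u\rceil\geq3u$.
A given set of $u$ vertices spans at least $l$ edges with probability at most
$(u^2p/2)^l/l!\leq(\eul u^2p/(2l))^l\leq(u/(2\nu))^{3u}$.
So the probability that some nonempty set induces average degree at least $6\kappa$ is at most
$$\sum_{u=1}^s\bc{\frac{\eul\nu}u}^u\bc{\frac u{2\nu}}^{3u}
\leq\sum_{u\geq1}2^{-u}\frac{u^2}{\nu^2}=\frac6{\nu^2}.$$
If there is no such set, then every subgraph has a vertex of degree less than $6\kappa$, and
$\lceil6\kappa\rceil\leq7\kappa$ colors suffice.
\qed\end{proof}

Let $G=\gnp$ and $V_0=V$. For $j=0,1,\ldots$, as long as $\#V_j>\nu$, perform the following \emph{round}.
Run \texttt{Scan} on $G[V_j]$, with $\#V_j$ in place of $n$. Call the output $T_j$, and let
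$V_{j+1}=V_j\setminus T_j$.
If $\#T_j\leq\#V_j/2$, then the round \emph{fails} and we stop.
By part iii.\ of L.~\ref{Lemma_Scan} and induction, given $T_0,\ldots,T_{j-1}$ the graph $G[V_j]$ is a
binomial random graph with edge probability~$p$.

If round $j$ takes place, then $\nu<\#V_j\leq2^{-j}n$, and so $j+1\leq2^j<n/\nu=(1-p)\kappa$.
Thus there are at most $\kappa\leq n$ rounds.
By part ii.\ of L.~\ref{Lemma_Scan}, the probability that one of them fails is at most
$n3^{-\nu}\leq n9^{-\sqrt n}\leq1/(2n)$.

Condition on any outcome $T_0,\ldots,T_{t-1}$ of the process in which no round fails. Then $\#V_t\leq\nu$.
By L.~\ref{Lemma_Rest}, we have $\chi(G[V_t])\leq7\kappa$ except with probability at most
$6/\nu^2\leq3/(2n)$.
In that case, part ii.\ of Prop.~\ref{Prop_Facts} with $r=1$ and part i.\ of L.~\ref{Lemma_Scan} give
\begin{eqnarray*}
\bthetII(G)&\leq&\chi(G[V_t])+\sum_{j<t}\bthetII(G[T_j])
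\leq7\kappa+\sum_{j<t}\big(1+27\cdot2^{-j/2}\kappa\big)\\
&\leq&\big(8+27(2+\sqrt2)\big)\kappa<101\kappa.
\end{eqnarray*}
The two exceptional probabilities add up to at most $2/n$.
This proves (\ref{eqUpper}) and completes the proof of Thm.~\ref{Thm_Value}.
\qed

\section{Conclusion}

To find the order of the Lov\'asz number of $\gnp$, one need not know which vertices are responsible for the
large eigenvalues of the adjacency matrix.
It suffices to control the spectrum on some half of the vertices, because the relaxations are subadditive and
the costs of the successive halves form a geometric series.
The freedom to discard half of the graph is what allows an argument that uses only the means and variances of
the matrix entries.

We have not revisited the further results of \cite{Coja} on concentration in intervals of constant length,
which our proof does not need, or on random regular graphs.
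The scan relies on the independence of the edges, and it would be interesting to adapt it to the regular case.

\begin{thebibliography}{99}

\bibitem{APS} Abbasi-Yadkori, Y., P\'al, D., Szepesv\'ari, Cs.:
Improved algorithms for linear stochastic bandits. Proc.\ NIPS 2011

\bibitem{AB} Arora, S., Bhaskara, A.:
A note on the Lov\'asz theta number of random graphs. Manuscript

\bibitem{BT} Banks, J., Trevisan, L.:
Vector colorings of random, Ramanujan, and large-girth irregular graphs. arXiv:1907.02539 (2019)

\bibitem{BSS} Batson, J., Spielman, D.A., Srivastava, N.:
Twice-Ramanujan sparsifiers. SIAM J.\ Comput.\ \textbf{41} (2012) 1704--1721

\bibitem{BoLeMa} Bordenave, C., Lelarge, M., Massouli\'e, L.:
Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs.
Ann.\ Probab.\ \textbf{46} (2018) 1--71

\bibitem{BLM} Boucheron, S., Lugosi, G., Massart, P.:
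A sharp concentration inequality with applications. Random Struct.\ Alg.\ \textbf{16} (2000) 277--292

\bibitem{Coja} Coja-Oghlan, A.:
The Lov\'asz number of random graphs. Combin.\ Probab.\ Comput.\ \textbf{14} (2005) 439--465.
Theorem numbers refer to arXiv:math/0306266

\bibitem{CMS} Coja-Oghlan, A., Moore, C., Sanwalani, V.:
MAX $k$-CUT and approximating the chromatic number of random graphs.
Random Struct.\ Alg.\ \textbf{28} (2006) 289--322

\bibitem{FO} Feige, U., Ofek, E.:
Spectral techniques applied to sparse random graphs. Random Struct.\ Alg.\ \textbf{27} (2005) 251--275

\bibitem{FK} F\"uredi, Z., Koml\'os, J.:
The eigenvalues of random symmetric matrices. Combinatorica \textbf{1} (1981) 233--241

\bibitem{GM} Grimmett, G.R., McDiarmid, C.J.H.:
On colouring random graphs. Math.\ Proc.\ Cambridge Philos.\ Soc.\ \textbf{77} (1975) 313--324

\bibitem{GV} Gu\'edon, O., Vershynin, R.:
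Community detection in sparse networks via Grothendieck's inequality.
Probab.\ Theory Related Fields \textbf{165} (2016) 1025--1049

\bibitem{Juhasz} Juh\'asz, F.:
The asymptotic behaviour of Lov\'asz' $\vartheta$ function for random graphs.
Combinatorica \textbf{2} (1982) 153--155

\bibitem{KMS} Karger, D., Motwani, R., Sudan, M.:
Approximate graph coloring by semidefinite programming. J.\ ACM \textbf{45} (1998) 246--265

\bibitem{LLV} Le, C.M., Levina, E., Vershynin, R.:
Concentration and regularization of random graphs. Random Struct.\ Alg.\ \textbf{51} (2017) 538--561

\bibitem{Lovasz} Lov\'asz, L.:
On the Shannon capacity of a graph. IEEE Trans.\ Inform.\ Theory \textbf{25} (1979) 1--7

\bibitem{PX} Potechin, A., Xu, J.:
Sharp Lov\'asz-theta bounds on random graphs. arXiv:2609.30064 (2026)

\bibitem{RV} Rebrova, E., Vershynin, R.:
Norms of random matrices: local and global problems. Adv.\ Math.\ \textbf{324} (2018) 40--83

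\bibitem{SV} Srivastava, N., Vershynin, R.:
Covariance estimation for distributions with $2+\varepsilon$ moments.
Ann.\ Probab.\ \textbf{41} (2013) 3081--3111

\bibitem{Szegedy} Szegedy, M.:
A note on the $\vartheta$ number of Lov\'asz and the generalized Delsarte bound.
Proc.\ 35th FOCS (1994) 36--39

\bibitem{Vondrak} Vondr\'ak, J.:
A note on concentration of submodular functions. arXiv:1005.2791 (2010)

\end{thebibliography}

\end{document}
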